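\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uRep}{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\sya}{\mathsf{a}}
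\newcommand{\syb}{\mathsf{b}}
\newcommand{\syc}{\mathsf{c}}
\newcommand{\syx}{\mathsf{x}}
\newcommand{\syy}{\mathsf{y}}
\newcommand{\nor}{\mathsf{n}}

\begin{document}

\title{Tensor Categories of Intermediate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deligne's category $\uRep(S_t)$ has factorial growth, and no symmetric tensor category grows at a rate strictly between exponential and factorial. We show that this gap disappears once the symmetry is dropped, and we determine exactly which rates occur: up to equivalence, the growth functions of finitely generated tensor categories are all of the supermultiplicative functions. The examples are pivotal categories built from planar diagrams. They depend on a loop parameter, and they carry a modified trace when this parameter is zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Fix an algebraically closed field $k$. The size of a finitely generated tensor category over $k$ is measured by its \emph{growth function}, which records the lengths of the tensor powers of a generator. For symmetric categories in characteristic zero, Deligne proved that the growth is exponential precisely for the representation categories of supergroups \cite{De1}. His interpolation category $\uRep(S_t)$, for $t\notin\Z_{\geq0}$, is a basic example outside this class \cite{De2}, and it has factorial growth. Harman and Snowden have found many more symmetric categories of superexponential growth \cite{HS,Sn}.

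No symmetric tensor category lies between these two regimes. In any characteristic, if $X$ is an object of a symmetric tensor category and $\dim\End(X^{\otimes n})<n!$ for a single $n$, then the length of $X^{\otimes n}$ grows at most exponentially. See \cite{De1} and \cite[Proposition 4.7]{CEO}, or the summary in \cite[Section 1]{EP}. Thus the growth of a symmetric tensor category is either exponential or at least factorial.

\subsection{} Low-dimensional topology requires categories which are not symmetric. For this reason Comes and Kujawa, having constructed modified traces on $\uRep(S_t)$, called for nonsymmetric relatives of Deligne's category \cite{CK}. Braided relatives were later found in its Drinfeld center \cite{FL}. One can also discard the crossings altogether and keep only the planar diagrams. For $\uRep(S_t)$ this gives a Temperley--Lieb category, and D\'ecoppet and Snyder have recently carried it out for the Delannoy categories \cite{DS}. In both cases the morphism spaces drop all the way to exponential growth.

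One is led to ask whether the gap is caused by the symmetry or is a feature of tensor categories in general. To our knowledge, no finitely generated tensor category was known whose growth is strictly between exponential and factorial. We say such a category has \emph{intermediate growth}.

\subsection{} Our main result (Theorem~\ref{T:main}) determines all possible growth rates. Call a function $f:\Z_{>0}\to\mathbb R$ \emph{supermultiplicative} if $f(1)\geq2$ and $f(m+n)\geq f(m)f(n)$. Every growth function has this property, and there is no other restriction.

\begin{maintheorem}
Every supermultiplicative function is equivalent to the growth function of a finitely generated pivotal tensor category over $k$.
\end{maintheorem}

Here two functions are equivalent if each is bounded by the other after a linear change of variable. The growth function is an invariant of the category only up to this equivalence. In particular, there are continuum many types of intermediate growth, among them $(\log n)^n$, and the growth can exceed the exponential rate as slowly as one likes. The analogous existence question for groups was settled by Grigorchuk \cite{Gr}, and the analogous classification for algebras by Bell and Zelmanov \cite{BZ}.

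\subsection{} The examples have two further properties which are impossible in a braided category (Proposition~\ref{P:braided}). First, each is generated by two tensor subcategories of exponential growth. Second, whenever the growth is at most factorial, $\dim\End(X^{\otimes n})$ grows only exponentially (Proposition~\ref{P:End}). So without a braiding the morphism spaces do not control the lengths.

Like $\uRep(S_t)$, our categories depend on the value $\delta\in k$ of a closed loop. When $\delta=0$ they have a proper ideal with a nonzero modified trace (Theorem~\ref{T:trace}), parallel to the trace on $\uRep(S_0)$ in \cite{CK}. Hence modified traces occur at every rate of growth.

\subsection{} The proof starts from a category of planar diagrams made of arcs and trivalent vertices. Each finite part of it has a monoidal functor to vector spaces, but the dimension assigned to a strand has to increase as the part is enlarged. We show that all of these functors define one and the same abelian category. The vertices then give lower bounds for lengths, and the functors give upper bounds. Placing the vertices at suitable distances in a lamplighter group makes the two bounds match.

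Several ingredients are borrowed. Comes and Ostrik realized the abelian envelope of $\uRep(S_d)$ inside its homotopy category \cite{CO}. The passage from triangular diagram categories to abelian monoidal categories by means of highest weight theory is due, in various forms, to Raedschelders and Van den Bergh \cite{RV} and to Flake and Gruber \cite{FG}; see also \cite{BS,SS}. These are the closest antecedents of Section~\ref{S:abelian}. That one category can have fiber functors of many dimensions is familiar from quantum $SL_2$ \cite{Bi}. Our use of leading words follows \cite{Be}.

\subsection{} The categories of intermediate growth constructed here are neither braided nor semisimple. We have not been able to decide whether the gap persists under either of these hypotheses. The braided case is the one relevant to link invariants, and Proposition~\ref{P:braided} shows that an example there would need a different mechanism.

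\section{Tensor Categories, Growth and Traces}

\subsection{Growth} We follow the conventions of \cite{EGNO}. A \emph{tensor category} is a $k$-linear abelian rigid monoidal category with bilinear tensor product, finite dimensional morphism spaces, objects of finite length, and $\End(\unit)=k$. The characteristic of $k$ is arbitrary. Write $\ell(Y)$ for the length of $Y$. The tensor product is exact and a product of nonzero objects is nonzero, so
\begin{equation}\label{E:super}
\ell(Y\otimes Z)\geq\ell(Y)\ell(Z).
\end{equation}
An object $Y$ has \emph{moderate growth} if $\ell(Y^{\otimes n})$ is bounded by an exponential function of $n$.

A \emph{generator} is a nonzero object $X$ such that every object is a subquotient of a finite direct sum of tensor powers of $X$. The category is \emph{finitely generated} if it has a generator, and then its \emph{growth function} is
\[
\gamma_X(n)=\ell\left((\unit\oplus X)^{\otimes n}\right).
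\]
Write $f\preceq g$ if there is a positive integer $\kappa$ with $f(n)\leq g(\kappa n)$ for all $n>0$. We call $f$ and $g$ \emph{equivalent} if $f\preceq g\preceq f$.

\begin{lemma}\label{L:growth}
The function $\gamma_X$ is supermultiplicative, and its equivalence class does not depend on the generator $X$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{E:super}. If $Y$ is another generator, then for some $\kappa$ the object $\unit\oplus Y$ is a subquotient of a sum of $2^\kappa$ copies of $(\unit\oplus X)^{\otimes\kappa}$. Hence $\gamma_Y(n)\leq2^{\kappa n}\gamma_X(\kappa n)\leq\gamma_X(2\kappa n)$.
\end{proof}

\emph{Exponential} and \emph{factorial} growth refer to the classes of $2^n$ and $n!$.

\subsection{Ideals and Traces} In a pivotal category an endomorphism of a tensor product has left and right partial traces $\tr_L$ and $\tr_R$. An \emph{ideal} is a full subcategory $\ideal$ closed under retracts and under tensoring on either side with arbitrary objects. Following \cite{GPV}, a \emph{modified trace} on $\ideal$ is a family of linear maps $\mt_Y:\End(Y)\to k$, for $Y$ in $\ideal$, with
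\[
\mt_Y(x'x)=\mt_{Y'}(xx'),\qquad \mt_{Y\otimes Z}=\mt_Y\circ\tr_R,\qquad \mt_{Z\otimes Y}=\mt_Y\circ\tr_L
\]
for all $x:Y\to Y'$ and $x':Y'\to Y$ in $\ideal$ and all objects $Z$.

\subsection{Quasi-Hereditary Algebras} Let $A$ be a finite dimensional quasi-hereditary algebra with weight poset $\Lambda$, standard modules $\Delta(\lambda)$ and costandard modules $\nabla(\lambda)$. A module is \emph{tilting} if it has both a $\Delta$-filtration and a $\nabla$-filtration. We use the following results of Ringel \cite{Ri} and Happel \cite{Ha}.

\begin{theorem}\label{T:qh} For finite dimensional $A$-modules the following hold.
\begin{enumerate}
\item $M$ is tilting if and only if $\Ext^1_A(M,\nabla(\lambda))=0=\Ext^1_A(\Delta(\lambda),M)$ for all $\lambda$.
\item The indecomposable tilting modules $T(\lambda)$ are indexed by $\Lambda$. There is an injection $\Delta(\lambda)\to T(\lambda)$ with cokernel filtered by modules $\Delta(\mu)$, $\mu<\lambda$, and a surjection $T(\lambda)\to\nabla(\lambda)$ with kernel filtered by modules $\nabla(\mu)$, $\mu<\lambda$.
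\item Suppose $M$ is tilting and has every $T(\lambda)$ as a summand. Put $B=\End_A(M)$. Then $-\otimes_AM$ is an equivalence from the bounded homotopy category of finitely generated projective right $A$-modules to $D^b(B\text{-}\mathrm{mod})$.
\end{enumerate}
\end{theorem}

\section{The Tripod Category}

\subsection{Tripod Systems} Let $P$ be a set. Suppose we are given a second set, whose elements are called \emph{tripods}, and for each tripod a cyclically ordered triple $(p,q,r)$ of distinct elements of $P$, called its \emph{feet}. Different tripods may have the same triple. A subset $\Omega\subseteq P$ is \emph{closed} if every tripod with two feet in $\Omega$ has all three feet in $\Omega$.

\begin{definition}
These data form a \emph{tripod system} $\cP$ if any two distinct elements of $P$ are feet of only finitely many common tripods, and every finite subset of $P$ lies in a finite closed subset.
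\end{definition}

Let $\Omega$ be finite and closed, and let $m\geq1$. An \emph{$m$-coloring} of $\Omega$ assigns one of the colors $1,\dots,m$ to each tripod with feet in $\Omega$, so that distinct tripods with a common foot have distinct colors. Such a coloring exists for large $m$.

\subsection{Diagrams} Fix a tripod system $\cP$ and a scalar $\delta\in k$. A \emph{letter} is a symbol $p$ or $p^*$ with $p\in P$, and we put $p^{**}=p$. Write $|\lambda|$ for the number of letters of a word $\lambda$.

A \emph{diagram} $\lambda\to\mu$ is drawn in a rectangle, with the \emph{source} $\lambda$ written along one horizontal side and the \emph{target} $\mu$ along the other. It is a disjoint union of components of the following two kinds, with exactly one end at each letter, and is taken up to isotopy.
\begin{enumerate}
\item An arc. It joins a letter $s$ of the source to a letter $s$ of the target (a \emph{through strand}), or letters $s$ and $s^*$ of the target (a \emph{cup}), or letters $s$ and $s^*$ of the source (a \emph{cap}).
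\item A trivalent vertex labeled by a tripod, with its three legs labeled in cyclic order by the feet $p,q,r$. The leg labeled $p$ ends at a letter $p$ of the target or at a letter $p^*$ of the source, and likewise for $q$ and $r$. We orient the plane so that this tripod gives a diagram $\varnothing\to pqr$.
\end{enumerate}
Orient each strand away from the vertices, toward the unstarred letters of the target, and toward the starred letters of the source. The orientations agree when diagrams are stacked, so a leg is never joined to another leg. Stacking therefore produces a diagram together with some closed loops. We replace each loop by the factor $\delta$.

\begin{definition}
The \emph{tripod category} $\T$ has the words as objects and the linear combinations of diagrams as morphisms. Composition is stacking, and the tensor product is juxtaposition.
\end{definition}

The morphism spaces are finite dimensional and $\End(\varnothing)=k$. The category is pivotal, with duality given by rotating diagrams through a half turn. By the coherence theorem for pivotal categories (see \cite{Se}), $\T$ is the free $k$-linear pivotal category on the objects $p\in P$ and one morphism $\unit\to p\otimes q\otimes r$ for each tripod, subject to both dimensions of each $p$ being $\delta$.

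\subsection{Upward and Downward Diagrams} A diagram is \emph{upward} if each component has at most one end in the source. It is \emph{downward} if each component has at most one end in the target. Write $U(\lambda,\mu)$ and $D(\lambda,\mu)$ for the sets of these diagrams $\lambda\to\mu$. Duality exchanges the two kinds. An upward diagram which is not an identity has $|\lambda|<|\mu|$.

A tripod with triple $(p,q,r)$ gives an upward diagram $r^*\to pq$, which we call a \emph{fork}. A diagram is \emph{elementary} if it consists of through strands and a single cup or fork whose two target ends are adjacent. For a word $\lambda$ and a letter $s$, let $E(\nu,\lambda s)$ be the set of those diagrams $\nu\to\lambda s$ which are either the identity, or elementary with the cup or fork on the last two letters.

\begin{lemma}\label{L:diagrams} We have the following.
\begin{enumerate}
\item Upward diagrams are closed under composition, and so are downward diagrams.
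\item Composition is a bijection from $\bigsqcup_\nu U(\nu,\mu)\times D(\lambda,\nu)$ to the set of diagrams $\lambda\to\mu$.
\item Every upward diagram other than an identity has the form $eu$, with $e$ elementary and $u$ upward.
\item The map $(u,e)\mapsto(u\otimes\Id_s)e$ is a bijection $\bigsqcup_\lambda U(\lambda,\mu)\times E(\nu,\lambda s)\to U(\nu,\mu s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a composite $u'u$ of upward diagrams, each component of $u'$ is attached to $u$ in at most one point. So no loop is formed and no two components of $u$ are joined. The downward case is dual.

(2) The components which meet both source and target are ordered from left to right. Each is a through strand, or a tripod with a lone leg on one of the two sides. Cutting all these strands and lone legs gives a factorization of the required form. This inverts composition. Indeed, a letter of $\nu$ can lie on a tripod of the downward factor only if it is unstarred, and on a tripod of the upward factor only if it is starred.

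(3) Choose two target ends of a common component which are as close together as possible. A letter between them would either lie on the same component, or lie on a component with all its ends between them. Both contradict minimality, so the two ends are adjacent. They can be split off as a cup or a fork.

(4) Let $x\in U(\nu,\mu s)$ and let $K$ be the component containing the final letter $s$. No component has all its ends in the source, so if $K$ has a source end, it is the last letter of $\nu$. There are three cases.
\begin{itemize}
\item If $K$ is a through strand, take $e=\Id$.
\item If $K$ has no source end, take $\lambda=\nu s^*$, let $e$ be a cup, and obtain $u$ by bending the final end of $K$ around to the source.
\item Otherwise $K$ is a tripod with source end $r^*$ and target ends $p,s$. Writing $\nu=\nu'r^*$, take $\lambda=\nu'p$, let $e$ be the corresponding fork, and replace $K$ by a through strand to obtain $u$.
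\end{itemize}
This inverts the given map, because an unstarred letter in the source of an upward diagram must lie on a through strand.
\end{proof}

An \emph{$\Omega$-word} is a word in the letters $p,p^*$ with $p\in\Omega$. If $\Omega$ is closed and $\mu$ is an $\Omega$-word, then every upward diagram with target $\mu$ has an $\Omega$-word as its source. The dual statement holds for downward diagrams.

\section{A Functor to Vector Spaces}\label{S:functor}

In this section we fix a finite closed set $\Omega$ with an $m$-coloring. Let $\T_\Omega$ be the full subcategory of $\T$ on the $\Omega$-words.

\subsection{Defining the Functor} Let $H=\{\syb_1,\dots,\syb_m,\syc_1,\dots,\syc_m\}$. Let $S$ be the set consisting of a symbol $\sya$, the symbols in $H$, and the \emph{low} symbols
\[
\syy_0,\quad \syy_+,\quad \syy_-,\qquad \syx_{i,w},\quad \syx'_{i,w}\qquad(1\leq i\leq m,\ w\in H).
\]
Its cardinality is
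\[
N=4m^2+2m+4.
\]
Order $S$ totally so that $\sya$ is greatest and each symbol in $H$ exceeds each low symbol. For a low symbol $z$ put $\bar z=z$, except that $\bar\syy_\pm=\syy_\mp$.

Let $W$ be the vector space with basis $S$. For each color $i$, let $\theta_i\in W^{\otimes3}$ be the sum of all cyclic rotations of the monomials
\begin{equation}\label{E:theta}
\syb_i\,\bar z\,z\ \ (z\text{ low}),\qquad \sya\,\syx_{i,w}\,w\ \text{ and }\ \sya\,\syx'_{i,w}\,\syx_{i,w}\ \ (w\in H),\qquad \sya\,\syc_i\,\syy_0 .
\end{equation}
These rotations are all distinct, so each has coefficient one.

Grade $W$ by giving $\syy_\pm$ degree $\pm1$ and the other symbols degree $0$. Then $\theta_i$ has degree $0$. Choose $\xi\in k^\times$ with $N-2+\xi+\xi^{-1}=\delta$. Give the category of finite dimensional graded vector spaces the pivotal structure which acts by $\xi^j$ in degree $j$. Both dimensions of $W$ are then equal to $\delta$. Hence there is a pivotal functor from $\T_\Omega$ which sends each $p\in\Omega$ to $W$ and each tripod of color $i$, read from some chosen foot, to $\theta_i$. Forgetting the grading, we obtain a monoidal functor
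\[
\Phi:\T_\Omega\to\mathrm{Vec}.
\]

The space $\Phi(\lambda)$ has a basis of \emph{labelings}, which put a symbol $z$ on each unstarred letter and a dual symbol $z^*$ on each starred letter. Under $\Phi$ a cup becomes a linear combination, with nonzero coefficients, of all the pairs $zz^*$ or of all the pairs $z^*z$. A fork of color $i$ sends $z^*$ to a linear combination, with nonzero coefficients, of the pairs $z'z''$ such that $z'z''z$ occurs in $\theta_i$. This holds for each of the three forks of a tripod, since the set of monomials in $\theta_i$ is closed under rotation.

\subsection{Leading Pairs} Order the dual symbols totally, with $\syy_0^*$ greatest, and order labelings lexicographically. The leading terms of the cups on $pp^*$ and $p^*p$ are $\sya\sya^*$ and $\syy_0^*\syy_0$. From \eqref{E:theta} we read off the leading term of the image of $z^*$ under a fork of color $i$:
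\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
z & \sya & \syy_0 & w\in H & \syx_{i,w} & \text{any other low }z\\ \hline
\text{leading pair} & \syc_i\,\syy_0 & \sya\,\syc_i & \sya\,\syx_{i,w} & \sya\,\syx'_{i,w} & \syb_i\,\bar z
\end{array}
\]
The tensors $\theta_i$ were chosen to have the following three properties.
\begin{enumerate}
\item[(A)] The $mN$ leading pairs of the forks are distinct.
\item[(B)] Apart from the $\syc_i$, no symbol or dual symbol is both the first entry of a leading pair and the second entry of a leading pair. The symbol $\syc_i$ occurs only in the leading pairs $\syc_i\syy_0$ and $\sya\syc_i$, both of color $i$.
\item[(C)] No monomial of $\theta_i$ contains $\sya$ twice or $\syy_+$ twice.
\end{enumerate}

A labeling of $\lambda$ is \emph{normal} if no two adjacent letters carry a leading pair of a cup or fork which has those two letters as its target. Let $\mathsf N(\lambda)\subseteq\Phi(\lambda)$ be the span of the normal labelings, and let $\nor(\lambda)$ be its dimension.

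\begin{lemma}\label{L:count}
For every $\Omega$-word $\lambda s$, where $s$ is a letter, we have
\[
N\,\nor(\lambda)=\sum_\nu|E(\nu,\lambda s)|\,\nor(\nu).
\]
\end{lemma}

\begin{proof}
Write $\lambda^-$ for $\lambda$ with its last letter removed. The identity diagram contributes $\nor(\lambda s)$ to the right side. The difference $N\nor(\lambda)-\nor(\lambda s)$ counts the labelings of $\lambda s$ which are normal on $\lambda$ and end in a leading pair. If no cup or fork has the last two letters of $\lambda s$ as its target, there are no such labelings and we are done.

Suppose $\lambda$ ends in $s^*$. There is then a single leading pair, and by (B) its first entry may follow any normal labeling of $\lambda^-$. Thus
\begin{equation}\label{E:cup}
N\nor(\lambda)-\nor(\lambda s)=\nor(\lambda^-),
\end{equation}
as required.

Suppose instead that $\lambda s=\lambda^-pq$. By (A), distinct tripods give disjoint sets of leading pairs on $pq$. Fix a tripod $\tau$ with triple $(p,q,r)$ and color $i$. It suffices to show that its leading pairs contribute $\nor(\lambda^-r^*)$ labelings. By (B), each of its $N-1$ leading pairs other than $\syc_i\syy_0$ contributes $\nor(\lambda^-)$.

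The label $\syc_i$ on $p$ may follow a normal labeling of $\lambda^-$ unless it completes the leading pair $\sya\syc_i$ of a tripod of color $i$ having $p$ as a foot. That tripod can only be $\tau$. So the exception occurs exactly when $\lambda^-$ ends in the letter $r$ with label $\sya$. By (B), the contribution of $\tau$ is therefore
\[
N\nor(\lambda^-)-\nor(\lambda^{--})\ \text{ if $\lambda^-$ ends in $r$,}\qquad N\nor(\lambda^-)\ \text{ otherwise.}
\]
In the first case this equals $\nor(\lambda^-r^*)$ by \eqref{E:cup}. In the second case it equals $\nor(\lambda^-r^*)$ because the label of $r^*$ is unconstrained.
\end{proof}

\begin{proposition}\label{P:free}
For every $\Omega$-word $\mu$, the map
\[
\bigoplus_\nu kU(\nu,\mu)\otimes\mathsf N(\nu)\to\Phi(\mu),\qquad u\otimes v\mapsto\Phi(u)v,
\]
is an isomorphism.
\end{proposition}

\begin{proof}
We prove surjectivity by induction, first on $|\mu|$ and then on the lexicographic order. Normal labelings are in the image. Any other labeling is the leading term of $\Phi(e)v$, for an elementary diagram $e$ and a labeling $v$ of a shorter word. The vector $\Phi(e)v$ is in the image by induction and Lemma~\ref{L:diagrams}(1). Its lower terms are also in the image, and hence so is its leading term.

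It remains to show that $\sum_\nu|U(\nu,\mu)|\,\nor(\nu)=N^{|\mu|}$. This is clear for the empty word. By Lemma~\ref{L:diagrams}(4) and Lemma~\ref{L:count},
\[
\sum_\nu|U(\nu,\mu s)|\,\nor(\nu)=\sum_{\lambda,\nu}|U(\lambda,\mu)|\,|E(\nu,\lambda s)|\,\nor(\nu)=N\sum_\lambda|U(\lambda,\mu)|\,\nor(\lambda),
\]
so the equality follows by induction.
\end{proof}

\begin{lemma}\label{L:vector}
For every $\Omega$-word $\lambda$ there is a vector in $\Phi(\lambda)$ which is killed by all nonidentity downward diagrams and is not in the sum of the images of the nonidentity upward diagrams.
\end{lemma}

\begin{proof}
Label each unstarred letter by $\sya$ and each starred letter by $\syy_+^*$. By (C), and since $\sya\neq\syy_+$, this labeling has coefficient zero in every vector in the image of an elementary diagram. For the same reasons it is killed by the dual of every elementary diagram. Now apply Lemma~\ref{L:diagrams}(3) and its dual.
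\end{proof}

\section{The Abelian Category $\cat(\cP)$}\label{S:abelian}

The functor $\Phi$ depends on $\Omega$ and on the coloring. We now show that the class of complexes which it makes exact depends on neither.

\subsection{The Tilting Module $M$} Let $\Omega$ be finite and closed, let $n\geq0$, and let $\Lambda=\Lambda(\Omega,n)$ be the set of $\Omega$-words with at most $n$ letters. Form the finite dimensional algebra
\[
A=\bigoplus_{\lambda,\mu\in\Lambda}\Hom_\T(\lambda,\mu).
\]
Let $A^0$ be the span of the identities $1_\lambda$. Let $A^+$ and $A^-$ be the subalgebras spanned by the upward and downward diagrams. By Lemma~\ref{L:diagrams}(2), multiplication gives an isomorphism
\begin{equation}\label{E:triangular}
A^+\otimes_{A^0}A^-\cong A.
\end{equation}

Let $J_j$ be the ideal generated by the $1_\nu$ with $|\nu|\leq j$. By \eqref{E:triangular},
\[
J_j/J_{j-1}\cong\bigoplus_{|\nu|=j}A^+1_\nu\otimes1_\nu A^-.
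\]
Moreover, for $|\nu|=|\nu'|=j$ the space $1_\nu(A/J_{j-1})1_{\nu'}$ is $k$ if $\nu=\nu'$ and is zero otherwise. So the $J_j$ form a heredity chain, and $A$ is quasi-hereditary for the order in which $\mu<\lambda$ when $|\mu|>|\lambda|$. Its standard and costandard modules are
\[
\Delta(\lambda)=A\otimes_{A^-}k_\lambda,\qquad\nabla(\lambda)=\Hom_{A^+}(A,k_\lambda).
\]
Here $k_\lambda$ is the one dimensional $A^{\pm}$-module on which $1_\lambda$ acts by $1$ and all other diagrams act by $0$.

Choose a coloring of $\Omega$, and let $M$ be the $A$-module $\bigoplus_{\lambda\in\Lambda}\Phi(\lambda)$.

\begin{lemma}
The module $M$ is tilting.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:free}, $M\cong\bigoplus_\nu A^+1_\nu\otimes\mathsf N(\nu)$ is projective over $A^+$. Duality preserves $\Lambda$, exchanges $A^+$ and $A^-$, and commutes with $\Phi$. Hence $M$ is injective over $A^-$. By \eqref{E:triangular}, $A$ is projective as a left $A^+$-module and as a right $A^-$-module. Therefore
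\[
\Ext^1_A(M,\nabla(\lambda))=\Ext^1_{A^+}(M,k_\lambda)=0,\qquad
\Ext^1_A(\Delta(\lambda),M)=\Ext^1_{A^-}(k_\lambda,M)=0,
\]
and Theorem~\ref{T:qh}(1) applies.
\end{proof}

For an $A$-module $Y$, let $K_\lambda(Y)\subseteq1_\lambda Y$ be the common kernel of the nonidentity downward diagrams. Let $Q_\lambda(Y)$ be the quotient of $1_\lambda Y$ by the images of the nonidentity upward diagrams. Let $L_\lambda(Y)$ be the image of $K_\lambda(Y)\to Q_\lambda(Y)$. The next lemma is a standard way to detect tilting summands (compare \cite{AST}).

\begin{lemma}\label{L:detect}
The space $L_\lambda(T(\mu))$ is one dimensional if $\mu=\lambda$ and is zero otherwise. Every $T(\lambda)$ is a summand of $M$.
\end{lemma}

\begin{proof}
By adjunction $K_\lambda(Y)=\Hom_A(\Delta(\lambda),Y)$ and $Q_\lambda(Y)^*=\Hom_A(Y,\nabla(\lambda))$. So $L_\lambda(Y)\neq0$ if and only if some composite $\Delta(\lambda)\to Y\to\nabla(\lambda)$ is nonzero on the line $1_\lambda\Delta(\lambda)$. Since $1_\lambda\Delta(\mu)=0$ for $\mu<\lambda$, Theorem~\ref{T:qh}(2) shows that $1_\lambda T(\lambda)$ is a line, and that $L_\lambda(T(\lambda))$ is one dimensional.

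Suppose $\Delta(\lambda)\to T(\mu)\to\nabla(\lambda)$ has nonzero composite. By Theorem~\ref{T:qh}(1) and (2), the first map extends to $T(\lambda)$ and the second lifts to $T(\lambda)$. The resulting endomorphism $T(\lambda)\to T(\mu)\to T(\lambda)$ is nonzero on the line $1_\lambda T(\lambda)$. It is thus not nilpotent, so it is invertible and $\mu=\lambda$.

The last statement follows, because $L_\lambda(M)\neq0$ by Lemma~\ref{L:vector}.
\end{proof}

\subsection{The Construction} Let $\overline\T$ be the additive Karoubian envelope of $\T$. Its bounded homotopy category $K^b(\overline\T)$ is pivotal, with the usual tensor product and duals of complexes. Let $\overline\T_\Lambda\subseteq\overline\T$ consist of the summands of direct sums of words in $\Lambda$. Define the full subcategory
\[
\cH_\Lambda=\left\{Y\in K^b(\overline\T_\Lambda)\ \middle|\ H^j\Phi(Y)=0\text{ for all }j\neq0\right\}.
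\]

\begin{proposition}\label{P:heart} The categories $\cH_\Lambda$ have the following properties.
\begin{enumerate}
\item $\cH_\Lambda$ does not depend on the coloring of $\Omega$.
\item $H^0\Phi$ is an equivalence from $\cH_\Lambda$ to the category of finite dimensional modules over $B=\End_A(M)$.
\item If $\Lambda'=\Lambda(\Omega',n')$ with $\Omega\subseteq\Omega'$ and $n\leq n'$, then $\cH_\Lambda\subseteq\cH_{\Lambda'}$. This inclusion is exact and preserves lengths.
\end{enumerate}
\end{proposition}

\begin{proof}
The assignment $\lambda\mapsto1_\lambda A$ identifies $\overline\T_\Lambda$ with the finitely generated projective right $A$-modules, and identifies $\Phi$ with $-\otimes_AM$. By Lemma~\ref{L:detect}, the indecomposable summands of $M$ are exactly the $T(\lambda)$, whatever the coloring. This proves (1). Part (2) follows from Theorem~\ref{T:qh}(3).

For (3), choose a coloring of $\Omega'$. By (1) we may use its restriction to define $\cH_\Lambda$. The inclusion is then clear. It is exact because it commutes with the faithful exact functors $H^0\Phi$ to vector spaces. It remains to see that it preserves simple objects.

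In $\cH_\Lambda$, let $K(\lambda)\subseteq\lambda$ be the common kernel of the nonidentity downward diagrams with source $\lambda$. Let $Q(\lambda)$ be the quotient of $\lambda$ by the images of the nonidentity upward diagrams with target $\lambda$. Let $L(\lambda)$ be the image of $K(\lambda)\to Q(\lambda)$. Write $M=\bigoplus_\mu T(\mu)\otimes k^{t_\mu}$. By Lemma~\ref{L:detect},
\[
H^0\Phi(L(\lambda))=L_\lambda(M)=k^{t_\lambda},
\]
with the natural action of the subalgebra $\prod_\mu\End(k^{t_\mu})$ of $B$. This subalgebra is a complement to the radical of $B$. So the $L(\lambda)$, $\lambda\in\Lambda$, are all of the simple objects of $\cH_\Lambda$.

Since $\Omega$ is closed, the diagrams used to define $L(\lambda)$ are the same for $\Lambda$ and for $\Lambda'$. The exact inclusion therefore sends $L(\lambda)$ to the simple object $L(\lambda)$ of $\cH_{\Lambda'}$.
\end{proof}

Define $\cat(\cP)\subseteq K^b(\overline\T)$ to be the directed union of the categories $\cH_\Lambda$.

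\begin{theorem}\label{T:abelian}
$\cat(\cP)$ is a pivotal tensor category containing $\T$ as a full subcategory. It has the following properties.
\begin{enumerate}
\item Every object is a subquotient of a direct sum of words.
\item If a finite closed set $\Omega$ has an $m$-coloring, then $\ell(\lambda)\leq(4m^2+2m+4)^{|\lambda|}$ for every $\Omega$-word $\lambda$.
\item If $h$ tripods have the triple $(p,q,r)$, then $p\otimes q$ has a subobject $(r^*)^{\oplus h}$.
\item The automorphism group of $\cP$ acts on $\cat(\cP)$ by strict pivotal automorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:heart}, $\cat(\cP)$ is abelian, and the length of an object can be computed in any $\cH_\Lambda$ containing it. Two given objects lie in $\cH_{\Lambda(\Omega,n)}$ for some $\Omega$ and $n$. Since $\Phi$ is monoidal, the K\"unneth formula shows that their tensor product and their duals lie in $\cH_{\Lambda(\Omega,2n)}$. Hence $\cat(\cP)$ is a pivotal tensor category.

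The $B$-module $M$ is faithful, so every finite dimensional $B$-module is a subquotient of a sum of copies of $M$. This gives (1). The length of a $B$-module is at most its dimension, which gives (2).

For (3), choose a finite closed set containing $p,q,r$, and a coloring. The $h$ forks define a morphism $(r^*)^{\oplus h}\to p\otimes q$. By property (A) its image under $\Phi$ is injective, so it is a monomorphism.

Finally, automorphisms of $\cP$ act on $K^b(\overline\T)$ by relabeling diagrams. They permute the subcategories $\cH_\Lambda$ by Proposition~\ref{P:heart}(1). This gives (4).
\end{proof}

\begin{corollary}\label{C:lower}
If $h$ tripods have the triple $(p,q,r)$, then $\ell\left(p\otimes(q\otimes q^*)^{\otimes n}\right)\geq h^{2n}$ for all $n>0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:abelian}(3), $p\otimes q\otimes q^*$ contains $(r^*\otimes q^*)^{\oplus h}$. Applying the same result to $(q,r,p)$ and taking duals gives an epimorphism $r^*\otimes q^*\to p^{\oplus h}$. Hence $p^{\oplus h^2}$ is a subquotient of $p\otimes q\otimes q^*$. Now use induction on $n$.
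\end{proof}

\section{Categories with Prescribed Growth}\label{S:growth}

\subsection{The Lamplighter System} Let $\Gamma=\left(\bigoplus_{\Z}\Z/3\right)\rtimes\Z$. It is generated by an element $\alpha$ of order three and the shift $\beta$. Put $\alpha_j=\beta^j\alpha\beta^{-j}$. Each element has a unique expression $\left(\prod_j\alpha_j^{e_j}\right)\beta^i$, with $e_j\in\Z/3$ almost all zero. Let $\Omega_n$ be the finite set of elements with $|i|\leq n$ and with $e_j=0$ for $|j|>n$. It contains every product of at most $n$ of the elements $\alpha^{\pm1},\beta^{\pm1}$.

Let $h_1,h_2,\dots$ be nonnegative integers with $h_1>0$. Take $P=\Gamma$. For each $d\geq1$ and each left coset $g\langle\alpha_d\rangle$, take tripods numbered $1,\dots,h_d$ with the cyclic triple $(g,g\alpha_d,g\alpha_d^2)$. We say these tripods have \emph{size} $d$.

\begin{lemma}\label{L:lamp}
These data form a tripod system $\cP$, on which $\Gamma$ acts by left multiplication. The set $\Omega_n$ is closed, and for $n>0$ it has a coloring with $\sum_{d\leq2n}h_d$ colors.
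\end{lemma}

\begin{proof}
Right multiplication by $\alpha_d$ fixes $i$ and changes only the exponent $e_{i+d}$. So two feet of a tripod determine its size and its coset. If both lie in $\Omega_n$, then $|i|\leq n$ and $|i+d|\leq n$. Hence the third foot lies in $\Omega_n$, and $d\leq2n$. The sets $\Omega_n$ exhaust $\Gamma$.

Color each tripod in $\Omega_n$ by its size and its number. Distinct tripods of one color belong to distinct cosets of the same subgroup, so they have no common foot.
\end{proof}

Let $\cat=\cat(\cP)\rtimes\Gamma$ be the crossed product. As an abelian category it is the direct sum of copies $\cat(\cP)\boxtimes g$ of $\cat(\cP)$, one for each $g\in\Gamma$. The tensor product and duals are
\[
(Y\boxtimes g)\otimes(Z\boxtimes g')=(Y\otimes g(Z))\boxtimes gg',\qquad (Y\boxtimes g)^*=g^{-1}(Y^*)\boxtimes g^{-1}.
\]
By Theorem~\ref{T:abelian}(4), $\cat$ is a pivotal tensor category.

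We write $V_g$ for the letter $g\in P$, regarded as an object of $\cat(\cP)\boxtimes1$, and we write $[g]$ for the invertible object $\unit\boxtimes g$. With $V=V_1$ we have $V_g=[g]\otimes V\otimes[g^{-1}]$. By Theorem~\ref{T:abelian}(1) it follows that
\[
X=V\oplus V^*\oplus[\alpha]\oplus[\beta]\oplus[\beta^{-1}]
\]
is a generator of $\cat$.

\begin{lemma}\label{L:bounds}
For $n>0$ put $m=\sum_{d\leq2n}h_d$. Then
\[
\gamma_X(n)\leq6^n(4m^2+2m+4)^n\qquad\text{and}\qquad\gamma_X(6n)\geq\max_{d\leq n}h_d^{2n}.
\]
\end{lemma}

\begin{proof}
The object $(\unit\oplus X)^{\otimes n}$ is a direct sum of $6^n$ objects $\lambda\boxtimes g$, where $\lambda$ is an $\Omega_n$-word with $|\lambda|\leq n$. The first inequality follows from Lemma~\ref{L:lamp} and Theorem~\ref{T:abelian}(2).

For the second, let $d\leq n$. The object
\[
V\otimes[\alpha_d]\otimes(V\otimes V^*)^{\otimes n}=\left(V_1\otimes(V_{\alpha_d}\otimes V_{\alpha_d}^*)^{\otimes n}\right)\boxtimes\alpha_d
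\]
is a tensor product of $2n+2d+2\leq6n$ summands of $X$. By Corollary~\ref{C:lower} its length is at least $h_d^{2n}$.
\end{proof}

\subsection{The Main Theorem} Let $f$ be supermultiplicative. Then $f$ is increasing. Put
\[
\varphi(n)=\max_{j\leq n}f(j)^{1/j}.
\]
The function $\varphi$ is nondecreasing and is at least $2$. For $j\leq n$ we have $f(j)^{n/j}\leq f(j\lceil n/j\rceil)\leq f(2n)$, so
\begin{equation}\label{E:phi}
f(n)\leq\varphi(n)^n\leq f(2n).
\end{equation}
Let $\psi(n)$ be the largest power of $2$ not exceeding $\varphi(n)$, and put $\psi(0)=0$. Define
\begin{equation}\label{E:h}
h_d=\begin{cases}\psi(d),&\text{if }\psi(d)>\psi(d-1);\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{T:main}
Let $f$ be supermultiplicative and let $\delta\in k$. The finitely generated pivotal tensor category $\cat$ defined by the sequence \eqref{E:h} satisfies
\[
f(n)\leq\gamma_X(6n)\qquad\text{and}\qquad\gamma_X(n)\leq f(20n)
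\]
for all $n>0$. Consequently, a function is equivalent to the growth function of a finitely generated tensor category over $k$ if and only if it is equivalent to a supermultiplicative function.
\end{theorem}

\begin{proof}
We have $\max_{d\leq n}h_d=\psi(n)$ and $\varphi(n)<2\psi(n)\leq\psi(n)^2$. By Lemma~\ref{L:bounds} and \eqref{E:phi},
\[
\gamma_X(6n)\geq\psi(n)^{2n}\geq\varphi(n)^n\geq f(n).
\]

The nonzero $h_d$ are distinct powers of $2$, so $m=\sum_{d\leq2n}h_d$ is at most $2\varphi(2n)$. Since $\varphi(2n)\geq2$, this gives
\[
6(4m^2+2m+4)\leq114\,\varphi(2n)^2\leq\varphi(2n)^{10}.
\]
Using Lemma~\ref{L:bounds} and \eqref{E:phi} again,
\[
\gamma_X(n)\leq\varphi(2n)^{10n}\leq f(4n)^5\leq f(20n).
\]
The final statement follows from these inequalities and Lemma~\ref{L:growth}.
\end{proof}

\begin{corollary}
There are continuum many finitely generated pivotal tensor categories of intermediate growth whose growth functions are pairwise inequivalent.
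\end{corollary}

\begin{proof}
For $0<\epsilon<1$ the function $f_\epsilon(n)=2^n\exp\left(n(\log n)^\epsilon\right)$ is supermultiplicative. A linear change of variable alters $\log f_\epsilon(n)$ only by a bounded factor. Hence these functions are pairwise inequivalent, and they lie strictly between $2^n$ and $n!$.
\end{proof}

\subsection{Morphism Spaces} In the intermediate range, the growth of lengths is not reflected in the dimensions of endomorphism algebras.

\begin{proposition}\label{P:End}
Suppose $f\preceq n!$. Then, in the category of Theorem~\ref{T:main}, $\dim\End(X^{\otimes n})$ is bounded by an exponential function of $n$.
\end{proposition}

\begin{proof}
There is a positive integer $\kappa$ with $f(j)\leq(\kappa j)^{\kappa j}$ for all $j$. Hence $h_d\leq\varphi(d)\leq(\kappa d)^\kappa$.

By duality, $\End(X^{\otimes n})$ is a direct sum of at most $25^n$ spaces $\Hom_\T(\varnothing,\mu)$. Here $|\mu|\leq2n$, and the elements of $\Gamma$ underlying the letters of $\mu$ lie in order along a closed path of length at most $2n$ in the Cayley graph. A diagram $\varnothing\to\mu$ is determined by a noncrossing partition of the letters, for which there are at most $4^{2n}$ choices, together with a tripod for each block of three letters.

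Fix the partition. It determines the sizes $d_1\geq d_2\geq\cdots$ of the tripods. Draw the first $j$ tripods in a disc. These tripods and the complementary regions form a tree under adjacency. The tree has at least $j$ vertices of degree three, so it has at least $j+2$ leaves. Each leaf is a region which meets the boundary circle in an arc between two feet of one tripod, and these arcs have disjoint interiors. Since $\alpha_d^{\pm1}\notin\Omega_{d-1}$, each such arc accounts for at least $d_j$ steps of the closed path. Thus $d_j\leq2n/j$.

The number of choices of tripods is therefore at most
\[
\prod_{j=1}^{2n}\left(\frac{2\kappa n}{j}\right)^{\kappa}=\left(\frac{(2\kappa n)^{2n}}{(2n)!}\right)^{\kappa}\leq(3\kappa)^{2\kappa n}.\qedhere
\]
\end{proof}

\section{A Modified Trace when $\delta=0$}

The trace below is the derivative of the categorical trace with respect to $\delta$. This method of producing modified traces is developed in general in \cite{HW}.

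\begin{theorem}\label{T:trace}
Let $\delta=0$. The category $\cat$ of Section~\ref{S:growth} has a proper ideal containing $V$, and this ideal admits a modified trace with $\mt_V(\Id_V)=1$.
\end{theorem}

\begin{proof}
Each tripod in a diagram raises the number of unstarred letters minus the number of starred letters by three. So a diagram $\lambda\to\lambda$ contains no tripods. Its left and right closures consist of the same number of loops, and this number is positive if $\lambda$ is not empty.

Regard $\delta$ as an indeterminate for the moment. The categorical trace of an endomorphism $x$ of a nonempty word is then divisible by $\delta$, and we put
\[
\mt_\lambda(x)=\left(\delta^{-1}\tr(x)\right)\big|_{\delta=0}.
\]
This depends only on the value of $x$ at $\delta=0$. The maps $\mt_\lambda$ inherit cyclicity and both partial trace identities from the categorical trace. They extend to a modified trace on the ideal $\overline\T_+\subseteq\overline\T$ of summands of direct sums of nonempty words.

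Let $\ideal$ consist of the objects of $\cat(\cP)$ which are isomorphic to complexes with terms in $\overline\T_+$. This is an ideal, since $K^b(\overline\T_+)$ is idempotent complete. For an endomorphism $x$ of such a complex $Y$, put
\[
\mt_Y(x)=\sum_j(-1)^j\,\mt_{Y^j}(x^j).
\]
Cyclicity on $\overline\T_+$ shows that this vanishes on null homotopic maps and is cyclic. It is therefore well defined on $\ideal$. A partial trace over a complex is the alternating sum of the partial traces over its terms, so the partial trace identities hold as well.

Both $\ideal$ and $\mt$ are $\Gamma$-invariant. Hence $\bigoplus_g\ideal\boxtimes g$ is an ideal of $\cat$, and $\mt_{Y\boxtimes g}=\mt_Y$ defines a modified trace on it. Every object of this ideal has categorical dimension zero, so the ideal does not contain $\unit$. Finally, the closure of $\Id_V$ is a single loop, so $\mt_V(\Id_V)=1$.
\end{proof}

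\section{Comparison with Braided Categories}

The object $V\oplus V^*$ of $\cat$ has moderate growth, by Theorem~\ref{T:abelian}(2) with $\Omega=\{1\}$. So does any direct sum of invertible objects. Thus $\cat$ is generated by two tensor subcategories of exponential growth, however quickly $\cat$ itself grows. We finish by showing that a braiding rules out both this behavior and that of Proposition~\ref{P:End}. The first part adapts a standard argument from the symmetric case (compare \cite[Section 4]{CEO}).

\begin{proposition}\label{P:braided}
In a braided tensor category the following hold.
\begin{enumerate}
\item If $\dim\End(Y^{\otimes n})\leq\kappa^n$ for all $n$, then $\ell(Y^{\otimes n})\leq\kappa^n$ for all $n$.
\item If each $Y_i\oplus Y_i^*$ has moderate growth, then so does $Y_1\oplus\dots\oplus Y_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) It suffices to prove $\ell(Y)\leq\kappa$, since we may then replace $Y$ by its tensor powers. Let $Y$ have a composition series with factors $L_1,\dots,L_l$. This series induces a filtration of $Y^{\otimes n}$ whose associated graded object is the direct sum of the nonzero objects $L_{a_1}\otimes\dots\otimes L_{a_n}$. By naturality a braid preserves the filtration, and it maps the summand indexed by $(a_1,\dots,a_n)$ isomorphically onto the summand indexed by the permuted sequence.

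Take $n=li$ and a sequence in which each of $1,\dots,l$ occurs $i$ times. Choose one braid for each rearrangement of this sequence. These braids send the chosen summand to distinct summands, so they are linearly independent. Hence $(li)!/(i!)^l\leq\kappa^{li}$. Letting $i\to\infty$ gives $l\leq\kappa$.

(2) Let $Y$ and $Z$ be self-dual objects of moderate growth. The braiding shows that $Y\otimes Z$ is self-dual and that $(Y\otimes Z)^{\otimes n}\cong Y^{\otimes n}\otimes Z^{\otimes n}$. Therefore
\[
\dim\End\left((Y\otimes Z)^{\otimes n}\right)=\dim\Hom\left(Y^{\otimes2n},Z^{\otimes2n}\right)\leq\ell(Y^{\otimes2n})\,\ell(Z^{\otimes2n}).
\]
By (1), $Y\otimes Z$ has moderate growth. By induction so does $\bigotimes_i(\unit\oplus Y_i\oplus Y_i^*)$, which has $Y_1\oplus\dots\oplus Y_j$ as a direct summand.
\end{proof}

\end{document}
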